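# Ballistic motion of a spin impurity in a thermal Bose–Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flipped spin in a one-dimensional Mott insulator performs a quantum walk driven by superexchange. Experiment and simulations indicate that thermal defects blur its interference pattern but hardly change its speed. Here we determine the motion in the infinite two-component Bose–Hubbard chain with tunnelling $J$ and strong repulsion $U$, at any fixed positive temperature and any filling below one. We prove that the interference pattern keeps its full contrast when the displacement is counted in atoms rather than in sites. We also prove that the motion remains ballistic for $Jt\ll(U/J)^3$, although the model is not integrable. This is two powers of $U/J$ beyond the exchange time, and one power beyond the golden-rule estimate of the scattering time. The position follows an arcsine law with an explicit front velocity.

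---

Whether a magnetic excitation can move coherently through a fluctuating bath is a basic question in quantum transport. Fukuhara et al. [1] followed a single flipped spin in chains of 8 to 16 bosons. In the Mott insulator they observed the Bessel-function profile of a Heisenberg magnon with coupling $J_{\rm ex}=4J^2/U$. Away from unit filling and zero temperature, their analysis relied on simulations and an intuitive argument.

The natural language for this problem is the squeezed chain, from which empty sites are removed [2]. Its exchange coupling is an operator acting on the atomic positions. Zvonarev, Cheianov and Giamarchi [3] neglected the fluctuations of this operator near unit filling and obtained the zero-temperature spin propagator. Replacing it by its average describes static correlations [4] and agrees with simulations of short chains [5]. Exact finite-temperature results exist at $U=\infty$, where there is no exchange [6], and ballistic motion is known for an impurity in the integrable fermionic chain [7]. For bosons the Bethe ansatz fails [8]. A golden-rule estimate then suggests that the fluctuating exchange scatters the magnon at a rate $J_{\rm ex}^2/J$, that is, after a time $Jt\sim(U/J)^2$.

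Here we show that this scattering does not occur, and we obtain the distribution of the impurity from the full Hamiltonian

$$
H=H_J+UD,\qquad H_J=-J\sum_{x,s}\big(b^\dagger_{x,s}b_{x+1,s}+{\rm h.c.}\big),\qquad D=\tfrac12\sum_x\eta_x(\eta_x-1).\tag{1}
$$

The chain is open and has $L$ sites, $s=\uparrow,\downarrow$, and $\eta_x$ is the total occupation of site $x$. We set $\hbar$ and the lattice spacing to one.

The bath consists of $\uparrow$ atoms in the Gibbs state $\rho_0\propto e^{-\beta(H-\mu N)}$. One atom is flipped on a randomly chosen occupied site. To be precise, let $|\eta,x\rangle$ be the configuration $\eta$ with the impurity on site $x$. Put $B_x|\eta\rangle=|\eta,x\rangle$ if $\eta_x\ge1$, and zero otherwise. The initial state is $\sigma\propto\sum_xB_x\rho_0B_x^\dagger$.

We follow two coordinates of the impurity. One is its site $X$. The other is its rank $\ell=(N_<-N_>)/2$, where $N_<$ and $N_>$ count the atoms to its left and right. The displacements $\Delta X$ and $\Delta\ell$ are differences between measurements of the respective coordinate just after the flip and at time $t$.

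With $f(k)=[e^{-\beta(2J\cos k+\mu)}+1]^{-1}$, define

$$
n=\int_{-\pi}^{\pi}\frac{dk}{2\pi}f(k),\qquad g=\int_{-\pi}^{\pi}\frac{dk}{2\pi}f(k)\cos2k,
$$

$$
J_{\rm eff}=J_{\rm ex}(n-g),\qquad v=J_{\rm ex}\Big(1-\frac gn\Big).\tag{2}
$$

The limiting filling $n$ takes every value in $(0,1)$ as $\mu$ varies. The coupling $J_{\rm eff}$ is the averaged exchange known from static theory [2,4].

**Theorem.** *Fix $J>0$, $0<\beta<\infty$ and $\mu\in\mathbb R$. Let $L\to\infty$ first and then $U\to\infty$, with $t$ depending on $U$.*

*(i) If $J_{\rm eff}t\to\tau\in(0,\infty)$, the probability that $\Delta\ell=j$ tends to $\mathcal J_j(\tau)^2$ for every integer $j$, where $\mathcal J_j$ is the Bessel function.*

*(ii) If $U/J\ll Jt\ll(U/J)^3$, then $\Delta\ell/(J_{\rm eff}t)$ converges in distribution to the arcsine law, with density $1/(\pi\sqrt{1-z^2})$ on $|z|<1$.*

*(iii) If $(U/J)^2\ll Jt\ll(U/J)^3$, then $\Delta X/(vt)$ converges in distribution to the same law.*

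The arcsine law is the long-time limit of the free quantum walk [9]. The proof of the theorem is given in the Methods, with three lemmas proved in the Supplementary Information.

Part (i) extends the profile observed in Ref. [1] to a thermal bath with a finite density of holes. The interference minima are as deep as in the ideal magnet. On the exchange time scale, holes therefore reduce the contrast in $X$ only by displacing the squeezed chain relative to the lattice.

Part (iii) gives the dependence of the velocity on temperature and filling. At fixed $n$,

$$
\frac v{J_{\rm ex}}=1-\tfrac12(\beta J)^2(1-n)(1-2n)+O\big((\beta J)^4\big),\qquad
\lim_{\beta\to\infty}\frac v{J_{\rm ex}}=1-\frac{\sin2\pi n}{2\pi n}.\tag{3}
$$

For $\beta J\ll1$, holes reduce the exchange rate by a factor $n$ and lengthen each step by $1/n$. The two effects cancel at every hole density, which offers an explanation for the weak temperature dependence found in Ref. [1]. At half filling, $v=J_{\rm ex}$ at all temperatures. In a cold bath with $n>1/2$, the impurity is faster than in the Mott insulator.

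The long lifetime has two causes. First, the magnon has a rapidity $Y$ that is conserved up to terms of order $(J/U)^3$. It is modelled on the Yangian generator of the fermionic Hubbard chain [10]. For bosons that generator is not conserved, but the first three orders of its time derivative either vanish or are total derivatives of local operators. This is an instance of weak integrability breaking [11]. Second, the exchange operator is the pressure between neighbouring atoms, so its spatial variation is also a total time derivative.

The theorem is asymptotic in $J/U$. It does not cover the unit-filling superfluid at intermediate coupling. It also assumes a temperature small compared with $U$, whereas Ref. [1] worked at about $0.14\,U$. Some such assumption is physically necessary, because a real doublon reflects off the magnon with a probability of order one and changes its momentum (Supplementary Information).

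In conclusion, a spin impurity in a strongly repulsive, hole-doped Bose–Hubbard chain is coherent in the squeezed chain at any fixed positive temperature. It stays ballistic throughout the range $Jt\ll(U/J)^3$. We do not determine when this regime ends.

## Methods

### Equilibrium norm and dressing

Set $J=1$, $\epsilon=1/U$ and $K=H-\mu N$. Constants may depend on $\beta$ and $\mu$, but not on $U$ or $L$. Let $\rho=e^{-\beta K}/Z$ be the Gibbs state of the one-impurity sector, and let $Z_0$ be the partition function of $\rho_0$. We write $\varrho=\rho^{1/2}$ and

$$\|A\|=\|A\varrho\|_2 .$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and a $\limsup$ over $L$ is understood. This norm is invariant under $A\mapsto A(t)=e^{iHt}Ae^{-iHt}$.

Let $E_a$ and $p_a$ be the eigenvalues of $K$ and $\rho$. Since $|\sqrt{p_a}-\sqrt{p_b}|\le\frac\beta2|E_a-E_b|\sqrt{p_a+p_b}$, every number-conserving $A$ obeys

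$$
\|[A,\varrho]\|_2^2\le\tfrac{\beta^2}4\big(\|[H,A]\|^2+\|[H,A^\dagger]\|^2\big).\tag{4}
$$

We call an operator *local* if it is a sum of translates of one operator with the following properties. It acts in a fixed window and vanishes unless the impurity is in that window. It changes occupations by bounded amounts, and its matrix elements are bounded by a polynomial in the occupations. Local operators are closed under products and under commutators with $H_J$ and $D$.

A state with $D=0$ is called *hard-core*, and $P$ projects onto such states. At $U=\infty$ the positions are those of free fermions with distribution $f$, and the impurity is equally likely to be any of the atoms. We call this the hard-core Gibbs state.

**Lemma 1.** *For large $U$ the following hold.*

*(a) $cL\le Z/Z_0\le CL$, and all moments of occupations are bounded in $\rho_0$. Local operators have bounded norm, and their modifications near the chain ends have norm zero.*

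*(b) The bulk density $n_U$ of $\rho_0$ tends to $n$. If $m_y$ is the bath occupation and $|w_r|\le1$, then $\|\sum_{|r|\le M}w_r(m_{X+r}-n_U)\|^2\le CM$.*

*(c) Expectations of local operators in $\rho$, and of bulk observables in $\rho_0$, tend to their hard-core values as $U\to\infty$.*

We use the Schrieffer–Wolff transformation [12] as a formal series. Write $H_J=\sum_\nu h_\nu$ with $[D,h_\nu]=\nu h_\nu$. There is a series $S=\sum_{k\ge1}\epsilon^kS_k$ such that

$$\tilde H=e^SHe^{-S}=UD+h_0+\epsilon H_1+\dots$$

commutes with $D$ at each order. Each $S_k$ is an anti-Hermitian sum of finite-range terms with no $D$-conserving part. It is obtained by dividing the matrix elements left over from lower orders by the change in $D$.

Let $\hat A$ be $e^{-S}Ae^S$ truncated at a fixed order $p\ge4$. For local operators,

$$
[H,\hat A]=\widehat{[\tilde H,A]}+O(\epsilon^p),\qquad \widehat{AB}=\hat A\hat B+O(\epsilon^p),\tag{5}
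$$

with local remainders. No convergence of the series is needed.

We also use $E=e^{i\theta\ell}$ with $|\theta|\le2\pi$. Its commutator with a sum of finite-range terms is $\theta E$ times a local operator, uniformly in $\theta$. Hence Eq. (5) extends to $E$ and to its products with local operators.

**Lemma 2.** *If a local operator $A$ annihilates all hard-core states, then $\|\hat A\|$ and $\|\widehat{EA}\|$ are $O(\epsilon^p)$.*

### Conservation of the rapidity

Label the impurity by $0$ and the bath atoms by $j$, and write $\dot x_i=i[H,x_i]$. Let $P_j$ exchange atoms $0$ and $j$, and let $\delta_j$ project onto $x_j=x_0$. Define the Hermitian operator

$$
Y=i\sum_j{\rm sgn}(x_0-x_j)P_j .
$$

The sign function changes only in hops that start or end at $x_j=x_0$. This gives

$$i[H,{\rm sgn}(x_0-x_j)]=\{\dot x_0-\dot x_j,\delta_j\}.$$

The exchange $P_j$ commutes with $H$, anticommutes with $\dot x_0-\dot x_j$, and satisfies $\delta_jP_j=\delta_j$. Therefore

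$$i[H,Y]=i\sum_j[\dot x_0-\dot x_j,\delta_j].$$

Put $d=\sum_j\delta_j$, and let $I=\sum_i\dot x_i$ be the total current. Away from the chain ends, $i[H,\dot x_0]=iU[d,\dot x_0]$. We obtain the exact identity

$$
i[H,\,Y+2\epsilon\dot x_0]=u,\qquad u=i[d,I].\tag{6}
$$

The operator $u$ is local. We now compute $\tilde u=e^Sue^{-S}$ between hard-core states through order $\epsilon^2$.

Let $a_R$ and $a_L$ be the right and left hops that take a hard-core state to $D=1$. Put $a=a_R+a_L$ and $a_-=a_R-a_L$. Let $f_R$ and $f_L=f_R^\dagger$ be the hops within the sector $D=1$. Then $uP=-d\,a_-$, and within $D=1$ we have $u=-[d,f_R-f_L]$ and $h_0=-(f_R+f_L)$. The relation $He^{-S}P=e^{-S}P\tilde H$ gives

$$
e^{-S}P=P+\epsilon a+\epsilon^2\big[(f_R+f_L)a+ah_0\big]+\dots
$$

The omitted second-order terms have $D\neq1$ and do not contribute. At order zero, $PuP=0$.

At first order we find $-2(a_R^\dagger d\,a_R-a_L^\dagger d\,a_L)$. Both products act on an adjacent pair containing the impurity as one plus the spin exchange, so they cancel. It follows that the local operator $\zeta=a_-^\dagger d\,a$ is anti-Hermitian.

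At second order we find

$$
[h_0,\zeta]-\big(a_-^\dagger d(f_R+f_L)a+{\rm h.c.}\big)-a^\dagger[d,f_R-f_L]a .\tag{7}
$$

The last two terms cancel, as we check for each kind of hop within $D=1$.

*A single atom moves to an empty site.* The sum $f^s$ of these hops commutes with $d$ and contributes $-2(a_R^\dagger df^sa_R-a_L^\dagger df^sa_L)$. In either product, the doublon must split back onto the two sites it came from. The moving atom must avoid those two sites, so the products are equal.

*An atom leaves the doublon and joins a neighbour.* Let $f^d$ be the right-moving part. Then $f^da_L=0$, because $a_L$ leaves a hole to the right of the doublon. Likewise $a_R^\dagger f^d=0$. The surviving terms are

$$
a_L^\dagger\big(df^d-f^dd-[d,f^d]\big)a_R=0 .
$$

The left-moving part gives the adjoint of this expression.

We conclude that

$$
P\tilde uP=\epsilon^2[h_0,\zeta]+O(\epsilon^3).\tag{8}
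$$

On operators with no $D$-conserving part, $[\tilde H,\cdot]=U[D,\cdot]+O(1)$ can be inverted order by order. The $D$-changing part of $\tilde u$ is therefore $i[\tilde H,G_1]$, with $G_1$ local, Hermitian and $O(\epsilon)$. Let $G=G_1-i\epsilon^2\zeta$. By Eq. (8), the terms of $\tilde u-i[\tilde H,G]$ through order $\epsilon^2$ annihilate hard-core states. Lemma 2 then shows that the Hermitian operator $\Lambda=Y+2\epsilon\dot x_0-\hat G$ satisfies

$$
\|\Lambda-Y\|=O(\epsilon),\qquad\|[H,\Lambda]\|=O(\epsilon^3).
$$

Together with Eq. (4), this gives $\|Y(t)\varrho-\varrho Y\|_2\le C(\epsilon+\epsilon^3t)$. Expanding $\varrho$ in the eigenbases of $Y(t)$ on the left and $Y$ on the right, we get for every Lipschitz function $\psi$

$$
\|\psi(Y(t))\varrho-\varrho\,\psi(Y)\|_2\le C\,{\rm Lip}(\psi)\,(\epsilon+\epsilon^3t).\tag{9}
$$

To relate $Y$ to the magnon momentum, define the unitary $W=(Y+i)(Y-i)^{-1}=e^{i\kappa}$. The operator $Y$ preserves $\eta$, and

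$$
\langle\eta,x|Y|\eta,y\rangle=i\,{\rm sgn}(x-y)\sqrt{\eta_x\eta_y}.
$$

Let $x<x'$ be consecutive occupied sites, both singly occupied. Every vector $\varphi$ then satisfies $[(Y-i)\varphi](x')=[(Y+i)\varphi](x)$. Hence

$$
W|\eta,x'\rangle=|\eta,x\rangle.\tag{10}
$$

Thus $W$ is the translation operator of the squeezed chain.

### Exchange and pressure

On hard-core states, number the atoms from the left. Let $T_m$ move atom $m$ to the right if that site is empty. Let $\Pi_m$ project onto atoms $m$ and $m+1$ being adjacent, and let $\Sigma_m=T_mT_{m+1}\Pi_m$. With $P_{m,m+1}$ the spin exchange, $h_0=-\sum_m(T_m+T_m^\dagger)$ and [2,3]

$$
PH_1P=-a^\dagger a=-\sum_m\Gamma_m(1+P_{m,m+1}),\qquad\Gamma_m=2\Pi_m+\Sigma_m+\Sigma_m^\dagger .
$$

The part that changes the impurity rank is $-(\Gamma_++\Gamma_-)$, where $\Gamma_+=\Gamma_-^\dagger=\sum_m\Gamma_m|m+1\rangle\langle m|$.

Up to adjoints, the only nonzero commutators of the hops in the bulk are

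$$[T_m^\dagger,T_m]=\Pi_{m-1}-\Pi_m,\qquad [T_m,T_{m+1}]=\Sigma_m .$$

The velocity $I_m=i(T_m-T_m^\dagger)$ therefore obeys

$$
i[h_0,I_m]=\Gamma_{m-1}-\Gamma_m .\tag{11}
$$

This is Newton's law with pressure $\Gamma_m$. Summation by parts gives

$$
\Gamma_m=i[h_0,Q_m]+\frac1M\sum_{k=1}^M\Gamma_{m+k},\qquad Q_m=\sum_{k=1}^M\Big(1-\frac{k-1}M\Big)I_{m+k}.\tag{12}
$$

The average in Eq. (12) obeys a law of large numbers in the hard-core Gibbs state. In terms of Jordan–Wigner fermions, $\sum_m\Gamma_m=\sum_y\gamma_y$ with

$$\gamma_y=2\eta_y\eta_{y+1}-(c_{y+2}^\dagger\eta_{y+1}c_y+{\rm h.c.}).$$

Wick's theorem gives $\langle\gamma_y\rangle=2n(n-g)$. It also shows that the sums of $\gamma_y$ and of $\eta_y$ over $M/n$ sites have variance $O(M)$. The sum over $M$ atoms differs from the sum over $M/n$ sites by one bounded term for each surplus or missing atom, plus end terms. Conditioning on an atom at a given site multiplies squared norms by at most $1/n$. The average therefore tends in norm to $\bar\Gamma=2(n-g)$ as $M\to\infty$.

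To make these operators local, let $\chi$ project onto configurations with at least $M+3$ atoms within distance $R$ on each side of the impurity, and no multiple occupancy within distance $R+2$. Define

$$
Q_+=\sum_mQ_m|m+1\rangle\langle m|\,\chi,\qquad Q_-=\sum_mQ_m|m\rangle\langle m+1|\,\chi .
$$

Let $w_\pm$ be the same expressions without $Q_m$. The errors caused by $\chi$, including its commutator with $h_0$, are bounded and are supported on events whose probability vanishes as $R\to\infty$.

Given $\delta>0$, choose $M$ and then $R$ large, independently of $U$. On hard-core states,

$$
\Gamma_\pm-i[h_0,Q_\pm]=\bar\Gamma w_\pm+r_\pm ,\tag{13}
$$

with $r_\pm$ local. By Lemma 1(c) and Eq. (10), both $\|r_\pm\|$ and $\|w_\pm-W^{\mp1}\|$ are at most $\delta+o(1)$ as $\epsilon\to0$.

### Motion in the squeezed chain

Assume that $\epsilon^3t\to0$ and that $|\theta|\epsilon t$ is bounded. We add a corrector to $E$, in the spirit of Ref. [13]:

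$$
F=E\Big[1+i\epsilon\sum_\pm(e^{\mp i\theta}-1)Q_\pm\Big].
$$

On hard-core states $h_0$ commutes with $E$, and $E^\dagger\Gamma_\pm E=e^{\mp i\theta}\Gamma_\pm$. On these states, Eq. (13) gives

$$
i[\tilde H,F]=-i\epsilon E\sum_\pm(e^{\mp i\theta}-1)(\bar\Gamma w_\pm+r_\pm)+O(\theta\epsilon^2).
$$

Every term of $[\tilde H,F]$ carries a factor $\theta$, and Lemma 2 removes the terms that annihilate hard-core states. Since $2\epsilon\bar\Gamma=J_{\rm eff}$, we obtain

$$
\big\|i[H,\hat F]-iE\omega\big\|\le C|\theta|\epsilon\,(\delta+o(1)),\qquad\omega=J_{\rm eff}[\cos\kappa-\cos(\kappa+\theta)].\tag{14}
$$

Moreover, $\|\hat F-E\|\le C_\delta|\theta|\epsilon$. As a function of $Y$, $\omega$ has supremum and Lipschitz constant $O(\theta\epsilon)$.

Now differentiate $\hat F(s)\varrho\,e^{-is\omega}$ with respect to $s$. Apart from the unitary factor on the right, the derivative is

$$
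\big(i[H,\hat F]-iE\omega\big)(s)\,\varrho+iE(s)\big[\omega(s)\varrho-\varrho\,\omega\big]+i(E-\hat F)(s)\,\varrho\,\omega .
$$

By Eqs. (9) and (14), its Hilbert–Schmidt norm is at most $C|\theta|\epsilon(\delta+o(1))$ for $s\le t$. Integrate over $s$, let $\epsilon\to0$, and then let $\delta\to0$. Writing $\sim$ for equality up to a vanishing Hilbert–Schmidt norm, we find

$$
E(t)\varrho\sim E\varrho\,e^{it\omega}\sim E\,e^{it\omega}\varrho .\tag{15}
$$

The last step uses Eq. (9) at time zero.

It remains to pass from $\rho$ to the state produced by the flip. Let $\sigma_\phi=e^{i\phi\ell}\sigma e^{-i\phi\ell}$.

**Lemma 3.** *The following hold uniformly in $\phi$ as $\epsilon\to0$. If $A$ is uniformly bounded and $\|A\|\to0$, then ${\rm Tr}\,\sigma_\phi A\to0$. For a bounded equicontinuous family of periodic functions $\psi$, ${\rm Tr}\,\sigma_\phi\psi(\kappa)-\int\psi\,d\kappa/2\pi\to0$.*

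The initial measurement of $\ell$ replaces $\sigma$ by the average of $\sigma_\phi$ over $\phi\in[0,4\pi]$. The characteristic function of $\Delta\ell$ is the expectation of $E^\dagger E(t)$ in this state. Equation (15) and Lemma 3 give

$$
\langle e^{i\theta\Delta\ell}\rangle=\int_{-\pi}^{\pi}\frac{d\kappa}{2\pi}e^{it\omega}+o(1)=\mathcal J_0\Big(2J_{\rm eff}t\sin\frac\theta2\Big)+o(1).\tag{16}
$$

For fixed $\theta$, the limit is $\sum_j\mathcal J_j(\tau)^2e^{ij\theta}$, which proves (i). For $\theta=\xi/(J_{\rm eff}t)$, the limit is $\mathcal J_0(\xi)$. This is the characteristic function of the arcsine law, which proves (ii).

### Motion on the lattice

Assume in addition that $\epsilon^2t\to\infty$, so that $\theta^2t\to0$. Take $M=\lceil t\rceil$ and define a smoothed rank

$$
\ell_M=\frac12\sum_j\max\Big\{-1,\min\Big\{1,\frac{X-x_j}M\Big\}\Big\}.
$$

The difference $\ell-\ell_M$ is a sum of bath occupations with odd weights. Lemma 1(b) therefore gives $\|\ell-\ell_M\|\le C\sqrt M$.

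Let $\Phi=n_UX-\ell_M$ and $V=e^{i\theta\Phi}$. A bath hop changes $\Phi$ by at most $1/2M$, and only $O(M)$ bonds contribute. An impurity hop changes $\Phi$ by $\pm(n_U-\frac1{2M}\sum m_y)$, where the sum runs over $2M$ sites around $X$. In the occupation basis,

$$[V^\dagger,[H,V]]_{ab}=-2H_{ab}\,[1-\cos\theta(\Phi_a-\Phi_b)].$$

Using $|\rho_{ab}|\le(\rho_{aa}+\rho_{bb})/2$ and Lemma 1, we get

$$
{\rm Tr}\,\rho[V^\dagger,[H,V]]\le C\theta^2/M .\tag{17}
$$

In the energy basis, define the spectral weight $\mathcal S_A(\Omega)=\sum_{a,b}p_b|A_{ab}|^2\delta(\Omega-E_a+E_b)$. The left side of Eq. (17) equals $\int\Omega(1-e^{-\beta\Omega})\mathcal S_V\,d\Omega$, while $\|V(t)-V\|^2=\int4\sin^2(\Omega t/2)\,\mathcal S_V\,d\Omega$. Since $\Omega(1-e^{-\beta\Omega})\ge\beta\Omega^2/(1+\beta|\Omega|)$,

$$
\|V(t)-V\|^2\le\Big(\frac{t^2}\beta+2t\Big)\frac{C\theta^2}M=O(\theta^2t)\to0 .
$$

Put $q=n_U\theta$, so that $e^{iqX}\varrho\sim VE\varrho$. Equation (4) gives $\|[E,\varrho]\|_2=O(\theta)$. Combining these estimates with Eq. (15),

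$$
\begin{aligned}
e^{iqX(t)}\varrho&\sim V(t)E(t)\varrho\sim V(t)\varrho E(t)\sim V\varrho E(t)\sim VE(t)\varrho\\
&\sim VE\varrho\,e^{it\omega}\sim e^{iqX}\varrho\,e^{it\omega}\sim e^{iqX}e^{it\omega}\varrho .
\end{aligned}
$$

The state $\sigma$ commutes with $X$. By Lemma 3, $\langle e^{iq\Delta X}\rangle$ is therefore also given by the right side of Eq. (16). Choosing $q=\xi/(vt)$ and using $n_U\to n$ yields $\mathcal J_0(\xi)$. This proves (iii). ∎

## Supplementary Information

### A. Equilibrium estimates

We prove Lemma 1 with a continuous-time version of the quantum transfer matrix [14]. Expand $Z_0$ in the hopping. Each bond then carries a history $\gamma$, which is a finite set of hopping times in $[0,\beta]$ with their directions. Histories are integrated with Lebesgue measure on ordered times, and the empty history $\emptyset$ has unit mass.

A site between histories $\gamma$ and $\gamma'$ contributes a factor $\mathcal T(\gamma,\gamma')\ge0$. This is the single-site trace of a time-ordered product of $b$, $b^\dagger$ and exponentials of $k=Um(m-1)/2-\mu m$. Thus $Z_0=\langle\emptyset|\mathcal T^L|\emptyset\rangle$. Observables are treated by inserting a matrix unit or a power of $m$ into the single-site trace.

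Squaring the kernel and resumming gives

$$
\|\mathcal T\|_2^2={\rm Tr}\exp\big\{-\beta\big[k\otimes1+1\otimes k-2(b\otimes b+b^\dagger\otimes b^\dagger)\big]\big\}.
$$

This is finite for $U>0$ because $k$ grows quadratically in $m$. It remains finite with the insertions. All these kernels decrease pointwise with $U$, so they converge in Hilbert–Schmidt norm to their hard-core versions.

The operator $\mathcal T$ preserves the net number of hops in a history, and we restrict it to net number zero. At $U=\infty$ this restriction is irreducible. Indeed, a sufficiently long half-filled segment can absorb any such history at either end. It rearranges its atoms between the prescribed hops and finally returns to its initial configuration. Every history is therefore connected to $\emptyset$ in both directions. Since $\mathcal T(\emptyset,\emptyset)>0$, the operator is also aperiodic.

We now apply the Perron–Frobenius–Jentzsch theorem [15]. It states that a compact, irreducible, aperiodic operator with a nonnegative kernel has a simple positive eigenvalue $\lambda$ with strictly positive left and right eigenvectors, and that the rest of its spectrum has smaller modulus. This spectral gap persists under small perturbations in norm. Hence, uniformly for large $U$,

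$$
\mathcal T^L=\lambda^L\big(|r\rangle\langle l|+O(e^{-cL})\big),\qquad\langle\emptyset|r\rangle\langle l|\emptyset\rangle\ge c .
$$

For $\rho_0$, this gives bounded moments, uniform exponential decay of density correlations, and convergence of bulk observables to their hard-core values.

With an impurity, we also sum over its path. The paths from a given site have total weight at most $e^{\beta(\mu+2)}$. A fixed path changes finitely many kernels by factors $\exp(-U\int m\,d\tau)\le1$ inside the traces. The changed kernels are dominated by the original ones and again converge in Hilbert–Schmidt norm. Dominated convergence over paths gives $Z/(LZ_0)\to n$ and the convergence of the expectation of each matrix unit.

Dropping the impurity–bath repulsion gives, for every nonnegative function $\psi$ of the bath occupations and the impurity position,

$$
{\rm Tr}\,\rho\,\psi(m,X)\le\frac CL\sum_x{\rm Tr}\,\rho_0\,\psi(m,x).
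$$

This transfers the moment and variance bounds from $\rho_0$ to $\rho$. It also shows that the impurity is near an end with probability $O(1/L)$. Off-diagonal terms are bounded using $|\rho_{ab}|\le(\rho_{aa}+\rho_{bb})/2$. The moment bounds allow the convergent matrix units to be summed to any local operator. ∎

### B. Virtual doublons

We prove Lemma 2. Let $A_y$ remove one bath atom from site $X+y$, with unit matrix element, if that site holds at least two atoms. Write $A_y=\sum_{\nu\ge1}A_{y,\nu}$, where $A_{y,\nu}$ lowers $D$ by $\nu$.

Fix an integer $k$ and dress to an order at least $k$. The series $\tilde H-\mu N-UD$ is $O(1)$ and conserves $D$. By Eq. (5), applying $[K,\cdot]+\nu U$ to $\hat A_{y,\nu}$ a total of $k$ times gives an operator of norm $O(1)$. The spectral weight of $\hat A_{y,\nu}$ at $\Omega>-U/2$ is therefore $O(\epsilon^{2k})$.

At $\Omega\le-U/2$ we have $p_b\le e^{-\beta U/2}p_a$. The weight there is at most $e^{-\beta U/2}\|\hat A_{y,\nu}^\dagger\|^2$.

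The operators in both bounds vanish unless some occupation near the impurity is at least $\nu-C$. By the moment bounds, the constants decay faster than any power of $\nu$. Summing over $\nu$ gives $\|\hat A_y\|=O(\epsilon^k)$.

Now let $A$ be a local operator that annihilates hard-core states. It also annihilates every configuration that is hard-core within its range. Split the remaining configurations according to the leftmost multiply occupied site in that range. Since $A_y^\dagger A_y$ projects onto $\eta_{X+y}\ge2$, we get a finite sum $A=\sum_yA'_yA_y$ with local $A'_y$. The Cauchy–Schwarz inequality gives

$$
\|\hat A'_y\hat A_y\|^2\le\|\hat A_y\|\,\|\hat A_y'^{\dagger}\hat A'_y\hat A_y\|=O(\epsilon^k).
$$

Take $k=2p$. Returning to the truncation at order $p$ costs only $O(\epsilon^{p+1})$. The same proof applies with $EA'_y$ in place of $A'_y$. ∎

### C. The state after the spin flip

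We prove Lemma 3. Absorb $e^{i\phi\ell}$ into $B_x$. Then $\sum_xB_xB_x^\dagger=1$ on the one-impurity sector. The operator $B_x$ commutes with $D$, with $N$, and with all hops that do not touch $x$. Hence $\|[K,B_x]\rho_0^{1/2}\|_2\le C$, uniformly in $\phi$.

Choose a smooth, compactly supported function $0\le\vartheta\le1$ that equals one on $[-1,1]$. Let $B'_x$ have the energy-basis matrix elements $\vartheta((E_a-E_b)/\Omega_0)(B_x)_{ab}$. Then

$$\|(B_x-B'_x)\rho_0^{1/2}\|_2\le C/\Omega_0 .$$

Moreover, $B_x'e^{-\beta K/2}=e^{-\beta K/2}B''_x$ with $B_x''=\int w(s)B_x(s)\,ds$. Here $w$ is the Fourier transform of $\vartheta(\Omega/\Omega_0)e^{\beta\Omega/2}$, so it is integrable. The row operator $(B_x(s))_x$ has norm one for every $s$, and therefore $\sum_xB_x''B_x''^\dagger\le\|w\|_1^2$. It follows that

$$
\sum_x\|AB_x'\rho_0^{1/2}\|_2^2\le\frac Z{Z_0}\|w\|_1^2\,\|A\|^2 .
$$

Both $Z/Z_0$ and the normalization of $\sigma$ are of order $L$. For uniformly bounded $A$ we conclude that

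$$
|{\rm Tr}\,\sigma_\phi A|\le({\rm Tr}\,\sigma_\phi A^\dagger A)^{1/2}\le C_{\Omega_0}\|A\|+C/\Omega_0 .
$$

Letting $\epsilon\to0$ and then $\Omega_0\to\infty$ proves the first statement.

For the second statement, $W$ preserves $\eta$. Thus ${\rm Tr}\,\sigma_\phi W^k$ is an average of the diagonal elements $\langle\eta,x|W^k|\eta,x\rangle$. For $k\ne0$, Eq. (10) shows that such an element vanishes whenever $x$ and the next $|k|$ occupied sites on each side are singly occupied. By Lemma 1(c), this event has probability tending to one. Uniform approximation by trigonometric polynomials completes the proof. ∎

### D. Scattering on a real doublon

This calculation is not used in the theorem. Consider the leading-order Hamiltonian $h_0$ with one doublon and no holes. Let atoms $m$ and $m+1$ form the doublon, and let $j$ be the rank of the impurity. The doublon has a symmetric spin state, so $\psi(m,m)=\psi(m,m+1)$. The Hamiltonian is the hopping $m\to m\pm1$ with amplitude $-2J$, projected onto this constraint.

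For doublon momentum $0<p<\pi$ and magnon momentum $\kappa$, put $r=m-j$ and

$$
\psi=e^{i(\kappa+p)j}\Big[e^{ipr}+c\big(e^{ip|r|}-e^{-i(\kappa+p)}e^{ip|r+1|}\big)\Big].
$$

This solves the free equation up to a source proportional to $\delta_{j,m}-\delta_{j,m+1}$, which the projection removes. The constraint fixes

$$c=\frac{1-e^{i\kappa}}{2\,[e^{ip}\cos(\kappa+p)-1]} .$$

The reflected amplitude is $c\,(1-e^{-i(\kappa+2p)})$, so the reflection probability is

$$
\mathcal R=\frac{[\cos(\kappa+p)-\cos p]^2}{[\cos(\kappa+p)-\cos p]^2+\sin^2p}.
$$

After a reflection the magnon has momentum $\kappa+2p$. A passing hole only shifts the impurity by one site, whereas a single doublon can reverse its direction of motion.
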